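\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,authoryear]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sat}{\textnormal{sat}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\plane}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\LY}{\mathrm L_Y}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

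\begin{document}

\title{The global structure of schemes of liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{lifting} of a projective scheme $Y$ is a scheme on which a fixed hyperplane cuts out $Y$ as a Cartier divisor. Bertone, Cioffi and Franco parameterized the liftings with a given Hilbert polynomial by a scheme glued from affine charts.

For every $Y$, we determine when this scheme is non-empty, give global equations for it, and prove that it is connected and projective over an affine scheme. Over $\mathbb C$ it is simply connected and retracts onto a punctual Quot scheme. The equidimensional liftings form a quasi-affine scheme, and we classify the schemes $Y$ for which they have finitely many Hilbert polynomials. The connectedness theorem does not extend to linear sections of any higher codimension: there, the homotopy type of every projective scheme occurs.
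\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $n\geq 2$, and let $Y$ be a closed subscheme of a hyperplane $\plane=\PP^{n-1}_K$ of $\PP^n_K$, with $Y\neq\plane$. The \emph{lifting problem} asks for a description of the subschemes $W\subset\PP^n_K$ on which $\plane$ cuts out $Y$ as a Cartier divisor. These are the \emph{liftings} of $Y$.

Over an infinite field, \citet[Theorem A]{BCF} proved that the liftings with a given Hilbert polynomial $p(t)$ are parameterized by a subscheme of the Hilbert scheme $\Hilb^n_{p(t)}$, which they glued from affine charts computed by marked bases. They also proved that the equidimensional liftings form a locally closed subscheme. In this paper we describe the global structure of these two parameter schemes.

Let $C\subset\PP^n_K$ be a cone over $Y$. The Hilbert polynomial of a lifting is $p_C(t)+c$ for an integer $c$, which we call its \emph{defect}. Two special cases serve as models. For $c=0$ the parameter scheme is affine and connected \citep{BCGR}. For $Y=\emptyset$ it is the Hilbert scheme of $c$ points in $\Af^n$. This is connected and projective over a symmetric product \citep{Fog68}, and over $\mathbb C$ it is homotopy equivalent to the punctual Hilbert scheme \citep{Totaro}. Our first result, proved in Theorems \ref{th:equations}, \ref{th:affinization} and \ref{th:connected} and Corollary \ref{cor:quasiaffine}, covers every $Y$ and every $c$.

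\vskip 1mm
\noindent{\bf Theorem A.} {\em The functor of liftings of $Y$ with defect $c$ is represented by a locally closed subscheme $\LY^c$ of the Hilbert scheme, which is non-empty if and only if $c\geq0$. For $c\geq 0$ the following hold.
\begin{itemize}
\item[(i)] $\LY^c$ is a closed subscheme of a vector bundle over a Grassmannian, defined by explicit equations of degree at most two along the fibers.
\item[(ii)] The algebra $\Gamma(\LY^c,\cO)$ is finitely generated and $\pi\colon\LY^c\to\Spec\Gamma(\LY^c,\cO)$ is projective. Set-theoretically, the geometric fibers of $\pi$ are products of punctual Quot schemes.
\item[(iii)] The morphism $\pi$ is an open immersion on the locus of liftings without zero-dimensional components. In particular, if $Y$ is non-empty and equidimensional, its equidimensional liftings with defect $c$ form a quasi-affine scheme.
\item[(iv)] $\LY^c$ is geometrically connected. If $K=\mathbb C$, it is simply connected and deformation retracts onto the punctual Quot scheme of length $c$ quotients of the ideal of $C$ at the vertex.
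\end{itemize}}
\vskip 1mm

The Hilbert polynomial is fixed in \citep{BCF} because a double point lifts to double lines of arbitrarily negative genus. Theorem \ref{th:dichotomy} determines, for arbitrary $Y$, when liftings without zero-dimensional components are unbounded in this way. For equidimensional schemes it reads as follows.

\vskip 1mm
\noindent{\bf Theorem B.} {\em Let $K$ be algebraically closed and let $Y$ be non-empty and equidimensional. The equidimensional liftings of $Y$, with all Hilbert polynomials together, form a scheme of finite type if and only if $\dim Y\geq1$, or $Y$ is reduced, or $n=2$. In all other cases every defect $c\geq r-1$ occurs, where $r$ is the regularity of the ideal of $Y$.}
\vskip 1mm

The threshold $r-1$ is optimal (Example \ref{ex:collinear}). It is natural to ask whether Theorem A(iv) holds for sections by linear spaces of any codimension $k$, in the spirit of the $t$-liftings of \citet{MiNa}. A positive answer would contain the connectedness theorem of \citet{H66}: the subschemes missing a linear space of codimension $\deg p+1$ are dense in $\Hilb^n_{p(t)}$. The answer is negative for every $k\geq2$ (Theorem \ref{th:universal}).

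\vskip 1mm
\noindent{\bf Theorem C.} {\em Let $K$ be algebraically closed, $k\geq2$, and let $Z$ be any non-empty reduced projective scheme. There are a reduced projective scheme $Y$ and a polynomial $p(t)$ such that the reduced scheme of $k$-liftings of $Y$ with Hilbert polynomial $p(t)$ retracts, by an algebraic homotopy, onto a copy of $Z$.}
\vskip 1mm

We now outline the paper and indicate the origin of the tools. Local closedness is the easy part of Theorem A. Intersection with $\plane$ is a morphism on an open subset of the Hilbert scheme, as used for instance in \citep[Chapter 3]{Gotzmann} and \citep[Section 6]{Ramkumar}, and $\LY^c$ is one of its fibers.

After two preliminary sections, we obtain the equations in Section \ref{sec:equations} from a sharp regularity bound and the classical principle of lifting syzygies. In Section \ref{sec:affine} we use a line bundle that \citet{Gotzmann} studied for space curves. He showed that it is globally generated and that the morphism it defines has the same fibers as a morphism of \citet[Theorem 10.4]{Fog69}. We prove what we need of this in our setting. The point is that $\LY^c$ is closed in the preimage of a single affine chart. In Section \ref{sec:connected} we contract $\LY^c$ onto one fiber by homotheties.

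Section \ref{sec:pure} contains Theorem B, whose existence part adapts the doubling construction of \citet{Ferrand}. Section \ref{sec:higher} contains Theorem C. There $Z$ is encoded by graded modules with one-dimensional pieces, an idea familiar from quiver Grassmannians \citep{Reineke}.

\section{Setting}

All $K$-algebras are Noetherian. We put $S=K[\mathbf x]=K[x_0,\dots,x_{n-1}]$, $\mathfrak m=(\mathbf x)\subset S$, $R=S[x_n]$ and $\plane=V(x_n)$. We identify $\PP^n\setminus\plane$ with $\Af^n=\Spec S$ and denote its origin by $o$.

Let $I'\subseteq S$ be the saturated ideal of $Y$. It is non-zero, and $I'=S$ is allowed. We denote by $r$ its Castelnuovo--Mumford regularity and by $e$ the largest degree of a minimal generator. The sheaf $\cI_Y$ is the ideal of $Y$ in $\plane$. The cone $C$ is defined by $I'R$. With $\Delta p(t)=p(t)-p(t-1)$, we have $\Delta p_C=p_Y$. Hence the numerical polynomials $p$ with $\Delta p=p_Y$ are the polynomials $p_C+c$ with $c\in\mathbb Z$.

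\begin{definition}\citep[Definition 3.1]{BCF}
A \emph{lifting of $Y$ over a $K$-algebra $A$}, with \emph{defect} $c$, is a closed subscheme $W\subset\PP^n_A$, flat over $A$ with Hilbert polynomial $p=p_C+c$, such that $W\cap\plane_A=Y_A$. These form a subfunctor $\underline{\mathrm L}_Y^c$ of the Hilbert functor.
\end{definition}

This functor commutes with extensions of the base field. Item (i) below is essentially \citep[Proposition 3.3]{BCF}.

\begin{lemma}\label{lemma:defect}
Let $W\subset\PP^n_K$ have saturated ideal $I$, and let $H$ be the image of $I$ in $S=R/(x_n)$.
\begin{itemize}
\item[(i)] $W$ is a lifting of $Y$ if and only if $x_n$ is a non-zero divisor on $R/I$ and $H^{\sat}=I'$.
\item[(ii)] In that case the defect of $W$ is $c=\dim_K I'/H$, and $\reg I\leq\max\{r,e+c\}$.
\item[(iii)] Liftings with defect $c$ exist if and only if $c\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
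If $W\cap\plane=Y$, the kernel of $x_n\colon\cO_W(-1)\to\cO_W$ has Hilbert polynomial $p_Y-\Delta p_W$. This gives (i). For a lifting we have $\dim(R/I)_t=\sum_{j\leq t}\dim(S/H)_j$, and comparison with $I'R$ gives the formula for $c$.

The module $I'/H$ is generated in degrees $\leq e$. If it vanishes in one degree $j\geq e$, it vanishes in all higher degrees. Having length $c$, it therefore vanishes in degrees $\geq e+c$. So $\reg I=\reg H\leq\max\{r,e+c\}$.

Finally, every non-zero homogeneous ideal contains one of colength one. Thus for each $c\geq0$ there is a homogeneous $H\subseteq I'$ of colength $c$, and $HR$ defines a lifting with defect $c$.
\end{proof}

The regularity bound is attained for every $c$ if $I'$ is generated in one degree. Indeed, suppose that $(1:0:\dots:0)\notin Y$, and take for $H$ the kernel of the restriction $I'\to K[x_0]/(x_0^{e+c})$.

A \emph{zero-dimensional component} of a subscheme $X\subset\PP^n_K$ is a closed associated point, either isolated or embedded. Let $\cT_X\subseteq\cO_X$ be the largest subsheaf of finite length. We denote by $X^\circ$ the subscheme with structure sheaf $\cO_X/\cT_X$, and by $z(X)$ the zero-cycle of $\cT_X$. If $W$ is a lifting with defect $c$, then $z(W)$ is supported in $\Af^n$, and $W^\circ$ is a lifting with defect $c-\deg z(W)$. Since $I'$ is saturated, $C^\circ=C$. As in \citep{BCF}, an \emph{equidimensional} scheme has no embedded components.

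\begin{lemma}\label{lemma:pure}
Having no zero-dimensional components is an open condition on the Hilbert scheme. If $Y$ is non-empty and equidimensional, a lifting of $Y$ satisfies this condition if and only if it is equidimensional.
\end{lemma}

\begin{proof}
If $\cT_X\neq0$, then $H^0(\cO_X(j))\neq0$ for all $j$. If $\cT_X=0$, then $H^0(\cO_X(j))=0$ for $j\ll0$ by Serre duality. Openness follows by semicontinuity.

Let $X$ be an associated subvariety of positive dimension of a lifting $W$. Then $X\not\subset\plane$. If $\eta$ is a generic point of $X\cap\plane$, we have $\operatorname{depth}\cO_{W,\eta}\leq\dim\cO_{X,\eta}=1$. So $\eta$ is associated to $Y$, and $\dim X=\dim Y+1$. Since $\dim W\geq1$, the second statement follows.
\end{proof}

\section{Background: punctual Quot schemes}

In this section $K$ is algebraically closed. Let $(\cO,\mathfrak n)$ be the local ring of a closed point of $\Af^n$, and let $M\subseteq\cO$ be a non-zero ideal. The submodules of colength $c$ of $M$ form a closed subset of a Grassmannian of $M/\mathfrak n^cM$. With its reduced structure, this is the \emph{punctual Quot scheme} $Q^c(M)$.

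We use the following case of the main theorem of \citet{Smale}. \emph{A continuous surjection of connected compact polyhedra, whose fibers are connected, simply connected and locally contractible, induces an isomorphism of fundamental groups.} The induction below is the usual one for connectedness, see \citep{Fog68} and \citep[Proposition 3.2]{ABJR}.

\begin{lemma}\label{lemma:quot}
The scheme $Q^c(M)$ is non-empty, and any two of its closed points are joined by a chain of rational curves. If $K=\mathbb C$, it is simply connected.
\end{lemma}

\begin{proof}
The scheme $Q^0(M)$ is a point. Let $P\subset Q^c(M)\times Q^{c+1}(M)$ be the closed set of pairs $N\supset N'$. Its fiber over $N$ is the space of hyperplanes of $N/\mathfrak nN$. Its fiber over $N'$ is the space of lines in the socle of $M/N'$. Both are non-empty projective spaces.

Every morphism $\PP^1\to Q^c(M)$ lifts to $P$: it lifts at the generic point, and $P$ is proper. So chain connectedness passes from $Q^c(M)$ to $P$, and then to $Q^{c+1}(M)$. Over $\mathbb C$, both projections induce isomorphisms of fundamental groups by Smale's theorem.
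\end{proof}

\section{Global construction of the scheme of liftings}\label{sec:equations}

Fix $c\geq0$, put $p=p_C+c$, and let $m\geq\max\{r,e+c,1\}$. Let $G$ be the Grassmannian of rank $p(m-1)$ quotients of $R_{m-1}$, with universal quotient $\mathcal Q$. Let $E$ be the total space of $\mathcal Hom(I'_m\otimes\cO_G,\mathcal Q)$. An $A$-point of $E$ is a pair $(N,\phi)$, where $Q=(R_{m-1}\otimes A)/N$ is locally free of rank $p(m-1)$ and $\phi\colon I'_m\otimes A\to Q$ is linear. Put
\[
N^+=\{f-x_ng \ :\ f\in I'_m\otimes A,\ g\in R_{m-1}\otimes A,\ \phi(f)=g+N\}.
\]
Fix a complement $U_0$ of $I'_m$ in $S_m$. Then $R_m=x_nR_{m-1}\oplus I'_m\oplus U_0$, and $N^+$ is the kernel of the surjection
\begin{equation}\label{eq:quotient}
R_m\otimes A\to Q\oplus(U_0\otimes A),\qquad x_ng+f+u\mapsto(\bar g+\phi(f),u).
\end{equation}
Consider the following conditions.
\begin{itemize}
\item[(E1)] $x_iN\subseteq N^+$ for $0\leq i<n$.
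\item[(E2)] For every relation $\sum_{i<n}x_if_i=0$ with $f_i\in I'_m$, we have $\sum_{i<n}x_ig_i\in N^+$, where $g_i$ represents $\phi(f_i)$.
\end{itemize}
Given (E1), condition (E2) does not depend on the representatives. By \eqref{eq:quotient}, the two conditions define a closed subscheme of $E$, by equations of degree at most one and two in $\phi$, respectively.

\begin{theorem}\label{th:equations}
The closed subscheme $\LY^c\subseteq E$ defined by {\rm(E1)} and {\rm(E2)} represents $\underline{\mathrm L}_Y^c$. The lifting corresponding to $(N,\phi)$ is defined by the forms in $N^+$.
\end{theorem}

\begin{proof}
Let $W\in\underline{\mathrm L}_Y^c(A)$ and $I_j=H^0(\cI_W(j))$. By Lemma \ref{lemma:defect}, the ideal sheaves of the fibers of $W$ are $m$-regular. By cohomology and base change, for $j\geq m-1$ we have $H^1(\cI_W(j))=0$, and $(R_j\otimes A)/I_j$ is locally free of rank $p(j)$ and commutes with base change. Moreover, $I_m$ generates $\cI_W(m)$.

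Multiplication by $x_n$ is injective on the fibers of the flat sheaf $\cO_W$, hence on $\cO_W$. So $0\to\cI_W(-1)\to\cI_W\to\cI_{Y_A}\to0$ is exact, and so is
\begin{equation}\label{eq:exact}
0\to I_{m-1}\xrightarrow{\ x_n\ }I_m\to I'_m\otimes A\to0.
\end{equation}
Thus, with $N=I_{m-1}$, there is a unique $\phi$ such that $I_m=N^+$. Condition (E1) is clear. In the situation of (E2) we have $x_n\sum x_ig_i=-\sum x_i(f_i-x_ng_i)\in I_{m+1}$, hence $\sum x_ig_i\in I_m$.

Conversely, let $(N,\phi)$ satisfy (E1) and (E2). Let $J\subseteq R\otimes A$ be the ideal generated by $N$ and $N^+$, and put $B=(R\otimes A)/J$. Then $J_{m-1}=N$, and $J_m=N^+$ by (E1). We claim that
\begin{equation}\label{eq:flat}
0\to B_{j-1}\xrightarrow{\ x_n\ }B_j\to(S/I')_j\otimes A\to0
\end{equation}
is exact for $j\geq m$. Only injectivity needs proof, and for $j=m$ it follows from \eqref{eq:quotient}.

Choose a basis $f_\alpha$ of $I'_m$ and elements $F_\alpha=f_\alpha-x_ng_\alpha$ of $N^+$. Together with $x_nN$, they span $N^+$. If $j>m$ and $x_nh\in J_j$, we can write
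\[
x_nh=\sum a_\alpha F_\alpha+x_nh',\qquad a_\alpha\in S_{j-m}\otimes A,\quad h'\in J_{j-1}.
\]
Setting $x_n=0$ gives $\sum a_\alpha f_\alpha=0$, and then $h=h'-\sum a_\alpha g_\alpha$. Since $m\geq r$, the ideal $I'_{\geq m}$ has a linear resolution \citep{EG}. As $A$ is flat over $K$, the syzygy $(a_\alpha)$ is an $(S\otimes A)$-linear combination of linear syzygies defined over $K$. By (E2), $\sum a_\alpha g_\alpha\in J$. So $h\in J$, which proves the claim.

For $j\geq m$ we have $\dim(S/I')_j=\Delta p(j)$. By \eqref{eq:flat}, $B_j$ is locally free of rank $p(j)$ for all $j\geq m-1$, and $W=\Proj B$ is a lifting with defect $c$. For these $j$, the inclusion $J_j\subseteq H^0(\cI_W(j))$ is an equality, because both quotients are locally free of rank $p(j)$. Hence the two constructions are mutually inverse.
\end{proof}

\section{The scheme $\LY^c$ is projective over an affine scheme}\label{sec:affine}

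We keep the notation of Section \ref{sec:equations}, and take $m$ so large that all ideal sheaves parameterized by $\Hilb^n_{p(t)}$ are $m$-regular. For $j\geq m-1$, let $\cV_j$ be the vector bundle on $\Hilb^n_{p(t)}$ with fibers $H^0(\cO_W(j))$. It is a quotient of $R_j\otimes\cO$. Put
\[
\mathcal M=\det\cV_m\otimes(\det\cV_{m-1})^{-1}.
\]
Take a linear form $\ell\in R_1$ and a subspace $U\subseteq R_m$ of dimension $\Delta p(m)$, with a chosen basis. The determinant of
\begin{equation}\label{eq:det}
\cV_{m-1}\oplus(U\otimes\cO)\to\cV_m,\qquad(v,u)\mapsto\ell v+u,
\end{equation}
is a section $\sigma_{\ell,U}$ of $\mathcal M$. Suppose that $W$ has saturated ideal $I$ and that $\ell$ is a non-zero divisor on $\cO_W$. Then
\begin{equation}\label{eq:complement}
\sigma_{\ell,U}(W)\neq0\quad\Longleftrightarrow\quad R_m=(I,\ell)_m\oplus U.
\end{equation}
Over $\overline K$, such $\ell$ and $U$ exist for every $W$. So $\mathcal M$ is globally generated over $\overline K$, hence over $K$.

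Let $\Hilb_Y\subseteq\Hilb^n_{p(t)}$ be the closed subscheme parameterizing the subschemes that contain $Y$, and put $\sigma=\sigma_{x_n,U_0}$.

\begin{proposition}\label{prop:open}
$\LY^c$ is the open subscheme of $\Hilb_Y$ on which $\sigma$ does not vanish.
\end{proposition}

\begin{proof}
Let $W\in\Hilb_Y(A)$, and let $H_m\subseteq I'_m\otimes A$ be the image of $H^0(\cI_W(m))$ modulo $x_n$. The cokernel of $x_n\colon\cV_{m-1}\to\cV_m$ at $W$ is $(S_m\otimes A)/H_m$. The section $\sigma$ is invertible at $W$ if and only if \eqref{eq:det} is surjective there, that is, if and only if $H_m=I'_m\otimes A$. This equality implies $W\cap\plane_A=Y_A$, because $m\geq e$. Conversely, it holds for every lifting by \eqref{eq:exact}.
\end{proof}

\begin{theorem}\label{th:affinization}
The $K$-algebra $\Gamma(\LY^c,\cO)$ is finitely generated, and $\pi\colon\LY^c\to\Spec\Gamma(\LY^c,\cO)$ is projective and surjective. If $K$ is algebraically closed, two liftings $W,W'\in\LY^c(K)$ satisfy
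\[
\pi(W)=\pi(W')\quad\Longleftrightarrow\quad W^\circ=(W')^\circ\ \text{ and }\ z(W)=z(W').
\]
If $z(W)=\sum n_ia_i$ with distinct points $a_i$, the fiber through $W$ is the image of an injective morphism $\prod_iQ^{n_i}(\cI_{W^\circ,a_i})\to\LY^c$.
\end{theorem}

\begin{proof}
The sections of $\mathcal M$ define a projective morphism $\Hilb_Y\to\PP^N$. By Proposition \ref{prop:open}, $\LY^c$ is the preimage of the complement $\Af^N$ of a hyperplane. The Stein factorization of $\LY^c\to\Af^N$ gives the first statement, and shows that $\pi$ has connected fibers.

Let $K$ be algebraically closed and put $W_0=W^\circ$. The liftings $W'$ with $(W')^\circ=W_0$ and $z(W')=z(W)$ are defined by the kernels of the finite length quotients of $\cI_{W_0}$ with cycle $z(W)$. A flat family of such quotients gives a flat family of subschemes, equal to $W_0$ near $\plane$. So these liftings are the image of an injective morphism from $\prod_iQ^{n_i}(\cI_{W_0,a_i})$. This product is projective, and connected by Lemma \ref{lemma:quot}. Hence $\pi$ maps it to a point.

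Conversely, suppose that $\pi(W)=\pi(W')$. The regular functions $\sigma_{\ell,U}/\sigma$ on $\LY^c$ take the same values at $W$ and $W'$. Choose $\ell$ that is a non-zero divisor on $\cO_W$, $\cO_{W'}$ and $\cO_{W\cap W'}$. A subspace of $R_m$ is determined by the set of its complements, so \eqref{eq:complement} gives
\[
W\cap V(\ell)=W'\cap V(\ell)=W\cap W'\cap V(\ell).
\]
Hence $\Delta p_{W\cap W'}=\Delta p$. The surjections from $\cO_W$ and $\cO_{W'}$ onto $\cO_{W\cap W'}$ therefore have kernels of finite length. So $W^\circ=(W\cap W')^\circ=(W')^\circ$.

Let $T$ be the reduced fiber through $W$, with universal family $\mathcal W$. Every closed fiber of $\mathcal W$ contains $W_0$, so $W_0\times T\subseteq\mathcal W$. The kernel of $\cO_{\mathcal W}\to\cO_{W_0\times T}$ is flat over $T$, with fiber $\cT_{W'}$ at $W'$. Its support is finite over $T$ and lies in $\Af^n\times T$. Its direct image is thus a vector bundle on $T$ with an action of $S$. Since $T$ is reduced, connected and projective, each $f\in S$ has constant characteristic polynomial on this bundle. These polynomials determine the cycle, so $z(W')=z(W)$.
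\end{proof}

Let $\LY^{c,\circ}\subseteq\LY^c$ be the open subscheme of liftings without zero-dimensional components. If $Y$ is non-empty and equidimensional, it is the scheme of equidimensional liftings with defect $c$, by Lemma \ref{lemma:pure}.

\begin{corollary}\label{cor:quasiaffine}
The restriction of $\pi$ to $\LY^{c,\circ}$ is an open immersion. In particular, $\LY^{c,\circ}$ is quasi-affine.
\end{corollary}

\begin{proof}
The morphism $\pi$ is proper and $\pi_*\cO=\cO$. By Zariski's Main Theorem \citep[Proposition 4.4.1]{EGA3}, the points isolated in their fibers form an open set on which $\pi$ is an open immersion. By Theorem \ref{th:affinization} over $\overline K$, this set contains all closed points of $\LY^{c,\circ}$.
\end{proof}

For $c=0$ we have $\LY^{0,\circ}=\LY^0$, since defects are non-negative, and we recover that $\LY^0$ is affine. In general ``quasi-affine'' cannot be replaced by ``affine'' (Example \ref{ex:notaffine}).

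\begin{remark}
The liftings contained in a given closed subscheme of $\PP^n$ form a closed subscheme of $\LY^c$. So projectivity over an affine scheme, and quasi-affineness of the locus without zero-dimensional components, also hold for sections of any projective scheme by a very ample divisor.
\end{remark}

\section{The scheme $\LY^c$ is connected}\label{sec:connected}

\emph{From now on, $K$ is algebraically closed.} The homotheties of $\Af^n$ define an action of $\mathbb G_m$ on $\LY^c$. If $W$ has ideal $I$, then $s\cdot W$ is defined by the forms $g(\mathbf x,sx_n)$ with $g\in I$. For $s=0$ these forms generate $HR$, where $H$ is as in Lemma \ref{lemma:defect}. We denote the corresponding lifting by $0\cdot W$. The resulting family over $\Af^1$ has constant Hilbert polynomial, so it is flat, and $s\mapsto s\cdot W$ is a morphism $\Af^1\to\LY^c$.

The sheaf associated to $I'R/HR$ is supported at $o$, so
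\begin{equation}\label{eq:limit}
(0\cdot W)^\circ=C,\qquad z(0\cdot W)=c\,o.
\end{equation}
By Theorem \ref{th:affinization}, all the points $0\cdot W$ lie in one fiber $F$ of $\pi$, which is the bijective image of $Q^c(I'_{\mathfrak m})$. The map $W\mapsto0\cdot W$ need not be continuous, because the Hilbert function of $H$ can jump. The properness of $\pi$ compensates for this.

\begin{theorem}\label{th:connected}
For every $c\geq0$, any two closed points of $\LY^c$ are joined by a chain of images of $\Af^1$ and $\PP^1$. In particular, $\LY^c$ is connected. If $K=\mathbb C$, then $F$ is a strong deformation retract of $\LY^c$, and $\LY^c$ is simply connected.
\end{theorem}

\begin{proof}
Every point is joined to $F$ by an affine line, so the first statement follows from Lemma \ref{lemma:quot}.

Let $K=\mathbb C$. The action induces a grading on the quotient of $\Gamma(\LY^c,\cO)$ by its nilradical. A function $\varphi$ of degree $d$ satisfies $\varphi(s\cdot W)=s^d\varphi(W)$, and as $s\to0$ this tends to the value of $\varphi$ on $F$. Hence $\varphi=0$ if $d<0$, it is constant if $d=0$, and it vanishes on $F$ if $d>0$. So the algebra has homogeneous generators $\varphi_1,\dots,\varphi_q$ of positive degrees $d_i$, whose common zero set is $F$. Put $D=\prod d_i$ and
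\[
\rho=\sum_i|\varphi_i|^{2D/d_i}\colon\ \LY^c(\mathbb C)\to[0,\infty).
\]
This function is proper by Theorem \ref{th:affinization}. It vanishes exactly on $F$, and $\rho(s\cdot W)=s^{2D}\rho(W)$ for $s>0$.

By triangulability, $F$ is a strong deformation retract of some neighborhood $\Omega$. Since $\rho$ is proper, $\Omega$ contains $\{\rho\leq\varepsilon\}$ for some $\varepsilon>0$. The homotopy
\[
(\tau,W)\mapsto\Bigl(\frac{\varepsilon}{\max\{\varepsilon,\rho(W)\}}\Bigr)^{\tau/(2D)}\cdot W,\qquad0\leq\tau\leq1,
\]
fixes $F$ pointwise and moves $\LY^c(\mathbb C)$ into $\Omega$. Following it by the deformation of $\Omega$ gives the required retraction. Finally, $F$ is homeomorphic to $Q^c(I'_{\mathfrak m})$, which is simply connected by Lemma \ref{lemma:quot}.
\end{proof}

\begin{example}
If $I'$ has $\nu$ minimal generators, then $Q^1(I'_{\mathfrak m})=\PP^{\nu-1}$. So over $\mathbb C$ the scheme $\LY^1$ has the homotopy type of $\PP^{\nu-1}$, whatever the singularities of $Y$.
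\end{example}

\section{The case of liftings without zero-dimensional components}\label{sec:pure}

Write $I'=fI''$, where $f$ is the greatest common divisor of the elements of $I'$. The ideal $I''=(I':f)$ is saturated. It defines a scheme $Y''$ that is empty or has codimension at least two in $\plane$.

\begin{lemma}\label{lemma:gcd}
$\LY^{c,\circ}$ is non-empty if and only if $\mathrm L_{Y''}^{c,\circ}$ is non-empty.
\end{lemma}

\begin{proof}
For a non-zero form $g\in R$ and a homogeneous ideal $J$, there is an exact sequence
\begin{equation}\label{eq:gcd}
0\to(R/J)(-\deg g)\to R/gJ\to R/(g)\to0.
\end{equation}
The associated primes of $R/(g)$ have height $1<n$. So if $J$ is the ideal of a point of $\mathrm L_{Y''}^{c,\circ}$, then $fJ$ is the ideal of a point of $\LY^{c,\circ}$, by Lemma \ref{lemma:defect}.

Conversely, write the ideal of a point of $\LY^{c,\circ}$ as $gJ$, where $g$ is its greatest common divisor. By \eqref{eq:gcd}, $x_n$ is a non-zero divisor on $R/J$, and $V(J)$ has no zero-dimensional components. The image $\bar J$ of $J$ in $S$ is therefore the unit ideal or has height at least two. So $\bar g$ is the greatest common divisor of $H=\bar g\bar J$. The ideals $H$ and $I'$ agree at all primes of height one, so $\bar g=f$ up to a scalar. Hence $\bar J$ has colength $c$ in $I''$.
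\end{proof}

\begin{theorem}\label{th:dichotomy}
Exactly one of the following two cases occurs.
\begin{itemize}
\item[(i)] Every zero-dimensional component of $Y''$ is a reduced isolated point. Let $Y_+$ be the complement of these points in $Y''$. Then $\LY^{c,\circ}$ is empty unless
\begin{equation}\label{eq:bound}
c\leq\sum_{j\geq0}h^1(\cI_{Y''}(j))+\sum_{j<0}h^0(\cO_{Y_+}(j)),
\end{equation}
and the right-hand side is finite.
\item[(ii)] The scheme $Y''$ has an embedded closed point or a non-reduced isolated point. Then $\LY^{c,\circ}$ is non-empty for every $c\geq\reg I''-1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:gcd} we may assume $Y=Y''$.

(i) The first sum is finite by Serre vanishing. The second is finite because $Y_+$ has no zero-dimensional components. Let $W\in\LY^{c,\circ}(K)$ and $M=\bigoplus_jH^1(\cI_W(j))$. For $j<0$ we have $M_j=H^0(\cO_W(j))$, which vanishes for $j\ll0$. So $M$ has finite length. The exact sequence
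\[
0\to I'/H\to M(-1)\xrightarrow{\ x_n\ }M\to\bigoplus_jH^1(\cI_Y(j))
\]
gives $c=\dim M/x_nM$ and $\dim(M/x_nM)_j\leq h^1(\cI_Y(j))$.

For $j<0$, the space $(M/x_nM)_j$ is the image of $H^0(\cO_W(j))\to H^0(\cO_Y(j))$. A section of negative degree vanishes on $W_{\mathrm{red}}$, whose components have positive dimension. So it vanishes at the reduced isolated points of $Y$, and the image lies in $H^0(\cO_{Y_+}(j))$. This proves \eqref{eq:bound}.

(ii) There is a closed point $y$ such that $\cO_{Y,y}$ has depth zero and is not a field. We may assume $y=(1:0:\dots:0)$. A non-zero element of the socle of $\cO_{Y,y}$ defines a subscheme $Y_1\subset Y$ with $y\in Y_1$ and $\cI_{Y_1}/\cI_Y\simeq K(y)$. Let $I_1\subset S$ be the saturated ideal of $Y_1$, and $C_1$ the cone over $Y_1$.

The module $I_1/I'$ is a graded submodule of $\bigoplus_jH^0(K(y)(j))=K[x_0,x_0^{-1}]$. It is non-zero in degree $r-1$, because $H^1(\cI_Y(r-1))=0$. So it equals $x_0^aK[x_0]$ for some $a\leq r-1$, and
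\begin{equation}\label{eq:cones}
p_C(t)=p_{C_1}(t)+t-a+1.
\end{equation}

The graded $K[x_0]$-module $I_1/(x_1,\dots,x_{n-1})I_1$, modulo torsion, has the form $\bigoplus_{i=1}^\nu K[x_0](-a_i)$ with $a_i\geq1$. Here $\nu=\dim\cI_{Y_1}\otimes K(y)\geq2$, because $y\in Y_1$ and $Y_1$ has codimension at least two. Let $\Gamma$ be the line through $y$ and $o$. We obtain a surjection
\[
\cI_{C_1}\to\mathcal E=\bigoplus_{i=1}^\nu\cO_\Gamma(-a_i),
\]
whose restriction to $\plane$ is $\cI_{Y_1}\to\cI_{Y_1}\otimes K(y)$. In the trivialization $x_0=1$, the quotient $\cI_{Y_1}\to\cI_{Y_1}/\cI_Y$ is given by a non-zero vector $(\gamma_1,\dots,\gamma_\nu)$, say with $\gamma_1\neq0$.

For $b\geq0$, the forms
\[
g_2=\gamma_2x_0^{a_2+b}+x_n^{a_2+b},\qquad g_i=\gamma_ix_0^{a_i+b}\quad(i\neq2)
\]
have no common zero on $\Gamma$. They define a surjection $\mathcal E\to\cO_\Gamma(b)$. Let $\cI_W$ be the kernel of $\cI_{C_1}\to\cO_\Gamma(b)$. On $\plane$ this map restricts to $\cI_{Y_1}\to\cI_{Y_1}/\cI_Y$, so $W\cap\plane=Y$. The exact sequence
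\[
0\to\cO_\Gamma(b)\to\cO_W\to\cO_{C_1}\to0
\]
shows that $W$ has no zero-dimensional components. Together with \eqref{eq:cones}, it gives $p_W=p_C+a+b$. So every defect $c\geq a$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lemma:pure}, the scheme in question is $\coprod_{c\geq0}\LY^{c,\circ}$. If $Y$ is a hypersurface of $\plane$, which is always so when $n=2$, then $Y''$ is empty. Otherwise $Y''=Y$, and case (ii) of Theorem \ref{th:dichotomy} occurs exactly when $Y$ is zero-dimensional and non-reduced.
\end{proof}

If $Y$ consists of $d$ reduced points and $n\geq3$, the bound \eqref{eq:bound} is $\sum_{j\geq0}(d-\dim(S/I')_j)$. It is attained by $d$ disjoint lines through the points. The next examples show that the threshold in (ii) is also optimal, and that $\LY^{c,\circ}$ need not be connected or affine.

\begin{example}\label{ex:collinear}
Let $n=3$, and let $Y$ be any scheme of length $d\geq3$ on the line $\Gamma=V(x_1)\subset\plane$. Then $r=d$. We claim that $\LY^{c,\circ}=\emptyset$ for $1\leq c\leq d-2$.

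Let $W\in\LY^{c,\circ}(K)$ have ideal $I$, with $c\leq d-2$. The submodule of $I'/H$ generated by $x_1$ has length $c'\leq d-2$, so $H_{d-1}=x_1S_{d-2}$. Thus $N=I_{d-2}$ and $N^+=I_{d-1}$ satisfy (E1) and (E2) for the scheme $\Gamma$, with defect $c'$ and $m=d-1$. By Theorem \ref{th:equations}, $I_{d-1}$ defines a lifting $W'\supset W$ of $\Gamma$. By \eqref{eq:bound}, $(W')^\circ$ has defect zero, so it is a plane. Since $W=W^\circ$, this plane contains $W$, and $c=0$.
\end{example}

\begin{example}
In Example \ref{ex:collinear}, let $Y$ consist of three distinct points. An equidimensional lifting is smooth along $Y$, hence reduced. An irreducible component of degree $\delta$ meets $\Gamma$ in $\delta$ points, so it lies in a plane through $\Gamma$. Components in different such planes are disjoint, since they could meet only in $Y$. Hence $\LY^{2,\circ}$, whose Hilbert polynomial is $3t+2$, consists of disjoint unions of a conic and a line. It splits into three non-empty disjoint closed sets, according to which two points of $Y$ lie on the conic.
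\end{example}

\begin{example}\label{ex:notaffine}
Let $n=4$, $I'=(x_1^2,x_2,x_3)$ and $\Gamma=V(x_1,x_2,x_3)\subset\PP^4$. For $(a,b)\neq(0,0)$, let $W_{a,b}$ be defined by the kernel of the surjection $\cI_\Gamma\to\cO_\Gamma$ that sends $x_1,x_2,x_3$ to $x_0,ax_4,bx_4$. This gives a morphism $\Af^2\setminus\{0\}\to\LY^{1,\circ}$ with $W_{sa,sb}=s\cdot W_{a,b}$. If $\LY^{1,\circ}$ were affine, the morphism would extend to the origin, with value $0\cdot W_{1,0}$. This contradicts \eqref{eq:limit}.
\end{example}

\section{The case of linear sections of higher codimension}\label{sec:higher}

Let $R^{(k)}=S[\mathbf y]=S[y_1,\dots,y_k]$, and regard $Y$ as a subscheme of $\Lambda=V(\mathbf y)\subset\PP^{n-1+k}$.

\begin{definition}
A \emph{$k$-lifting} of $Y$ is a closed subscheme $W\subset\PP^{n-1+k}$ such that $W\cap\Lambda=Y$ and $y_1,\dots,y_k$ give a regular sequence on $\cO_W$ at every point of $Y$.
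\end{definition}

The regular sequence condition along $W\cap\Lambda$ defines an open subset of the Hilbert scheme, over which $W\cap\Lambda$ is flat \citep[Th\'eor\`eme 11.3.8]{EGA4}. So the $k$-liftings with a given Hilbert polynomial form a locally closed subset, to which we give the reduced structure.

Fix $c\geq1$. Let $\cZ$ be the set of homogeneous ideals $H\subset I'$ such that $I'/H$ has dimension one in the degrees $e,\dots,e+c-1$ and vanishes in all other degrees. It is closed in the product of the spaces of hyperplanes of $I'_e,\dots,I'_{e+c-1}$, and we give it the reduced structure. For $H\in\cZ$, the Hilbert polynomial of $R^{(k)}/HR^{(k)}$ is
\[
p_k(t)=p_{R^{(k)}/I'R^{(k)}}(t)+\sum_{j=e}^{e+c-1}\binom{t-j+k-1}{k-1}.
\]

\begin{proposition}\label{prop:retract}
Let $k\geq2$, and let $T$ be the reduced scheme of $k$-liftings of $Y$ with Hilbert polynomial $p_k$. Then $H\mapsto V(HR^{(k)})$ embeds $\cZ$ as a closed subscheme of $T$. There is a morphism $h\colon\Af^1\times T\to T$ such that $h_1$ is the identity, $h_0$ is a retraction onto $\cZ$, and every $h_s$ fixes $\cZ$ pointwise.
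\end{proposition}

\begin{proof}
Let $W\in T(K)$ have saturated ideal $I$. We first show that $\mathbf y$ is a regular sequence on $R^{(k)}/I$, and that the image of $I$ in $S$ belongs to $\cZ$.

No associated point of $W$ lies on $\Lambda$. So a general linear combination of the $y_i$ is a non-zero divisor on $\cO_W$, and it cuts out a $(k-1)$-lifting. After a linear change of the $y_i$, we obtain a chain $W=W_k\supset\dots\supset W_0=Y$, where $W_i\subset\Proj R^{(i)}$ is a lifting of $W_{i-1}$. The Hilbert polynomial of $W_i$ is $\Delta^{k-i}p_k=p_i$ for $i\geq1$.

In particular, $W_1$ has defect $c$. Let $H\subset I'$ be the image of its ideal, and let $d_1\leq\dots\leq d_c$ be the degrees of a homogeneous basis of $I'/H$. As in Lemma \ref{lemma:defect}, there are no gaps from degree $e$ on, so $d_i\leq e+i-1$. The cone over $W_1$ has Hilbert polynomial
\[
p_{R^{(2)}/I'R^{(2)}}(t)+\sum_{i=1}^c(t-d_i+1).
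\]
The defect of $W_2$ as a lifting of $W_1$ is therefore $\sum_i(d_i-(e+i-1))\leq0$. Since defects are non-negative, it is zero and $H\in\cZ$.

By Lemma \ref{lemma:defect}, the ideal of $W_2$ then maps onto the ideal of $W_1$. So $W_2$ has the Hilbert series of $R^{(2)}/HR^{(2)}$. Inductively, for $i\geq3$ the cone over $W_{i-1}$ has Hilbert polynomial $p_i$. Hence $W_i$ has defect zero, and its ideal maps onto that of $W_{i-1}$. This proves the assertion.

Thus the Hilbert function is constant on $T$. For $m\gg0$ and $j\leq m$, the space $I_j$ is the kernel of
\[
R^{(k)}_j\to\operatorname{Hom}\bigl(R^{(k)}_{m-j},H^0(\cO_W(m))\bigr).
\]
This is a map of vector bundles of constant rank on the reduced scheme $T$. So the spaces $I_j$ form a subbundle, and so do their images $H_j\subseteq S_j$. Hence $W\mapsto H$ is a morphism $T\to\cZ$. The family $V(HR^{(k)})$ over $\cZ$ has constant Hilbert polynomial and reduced base, so it is flat. It gives a section $\cZ\to T$, which is a closed immersion.

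Finally, consider the family over $\Af^1\times T$ defined by the forms $g(\mathbf x,s\mathbf y)$, where $g$ runs through local sections of the bundles $I_j$. Its fiber at $(s,W)$ is a translate of $W$ if $s\neq0$, and is $V(HR^{(k)})$ if $s=0$. All these fibers belong to $T$ and the base is reduced. So the family is flat and defines $h$.
\end{proof}

\begin{example}
Let $Y\subset\PP^3$ consist of three points on each of two skew lines. Then $I'=(x_0,x_1)(x_2,x_3)+(f,g)$, with cubics $f\in K[x_0,x_1]$ and $g\in K[x_2,x_3]$. We have $e=3$ and
\[
I'/(I'_2)\simeq K[x_0,x_1](-3)\oplus K[x_2,x_3](-3).
\]
Take $c=2$ and $H\in\cZ$. If neither $f$ nor $g$ were in $H$, every variable would annihilate $(I'/H)_3$, which is impossible. So $I'/H$ is a quotient of exactly one summand, and $\cZ$ is a disjoint union of two lines. Hence the $2$-liftings of these six points with Hilbert polynomial $p_2(t)=3t^2+4t-4$ form exactly two connected components.
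\end{example}

\begin{theorem}\label{th:universal}
For every non-empty reduced projective scheme $Z$, there is a reduced scheme $Y$ such that $\cZ\simeq Z$ for $c=3$. Hence, for every $k\geq2$, the reduced scheme of $k$-liftings of $Y$ with Hilbert polynomial $p_k$ retracts onto $Z$ as in Proposition \ref{prop:retract}. It has as many connected components as $Z$, and over $\mathbb C$ it is homotopy equivalent to $Z$.
\end{theorem}

\begin{proof}
After a Veronese embedding, $Z=\Proj B/J$, where $B$ is a polynomial ring and $J$ is a saturated radical ideal generated in degrees at most two. Choose $w\in B_1$ that is a non-zero divisor on $B/J$, and distinct non-zero scalars $\alpha_1,\alpha_2,\alpha_3$. In $S=B[u,v]$ put
\[
f=\prod_{i=1}^3(u-\alpha_iw),\qquad g=\prod_{i=1}^3(v-\alpha_iw),
\]
\[
\mathfrak b=(uf,vg)+fJS,\qquad I'=\mathfrak b+(fg).
\]
The ring $S/(uf,vg)$ is a free $B$-module. A basis is given by the products of an element of $\{1,u,u^2,f\}$ with an element of $\{1,v,v^2,g\}$. The images of $\mathfrak b$ and $I'$ in this ring are, respectively,
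\[
Jf\oplus Jfv\oplus Jfv^2\oplus Jfg,\qquad Jf\oplus Jfv\oplus Jfv^2\oplus Bfg.
\]
So $w$ is a non-zero divisor on $S/I'$, and $I'$ is saturated. By the Chinese remainder theorem, $(S/I')_w$ is a product of twelve copies of $B_w$ and three copies of $(B/J)_w$. Hence $Y=V(I')$ is reduced.

The same description gives $I'/\mathfrak b\simeq(B/J)(-6)$, with $u$ and $v$ acting as zero. Since $\mathfrak b$ is generated in degrees at most five, we have $e=6$, and every $H\in\cZ$ contains $\mathfrak b$. So $\cZ$ parameterizes the graded quotients of $B/J$ with Hilbert function $1,1,1,0,\dots$

The quotients of $B$ with this Hilbert function are the rings $B/(P+B_{\geq3})$, where $P$ is the ideal of a point of $\Proj B$. As $J$ is generated in degrees at most two, $J\subseteq P+B_{\geq3}$ if and only if $J\subseteq P$. The quotient depends algebraically on the point, and the point is recovered from its part of degree one. Hence $\cZ\simeq Z$. The remaining statements follow from Proposition \ref{prop:retract}.
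\end{proof}

\end{document}
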